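# Exact scaling of the local Green function on a two-parameter family of disordered Dirac critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ species of two-dimensional Dirac fermions in a Gaussian random gauge potential that is triangular in species space. The ensemble has two couplings, $g$ and $b$. Its line $b^2=1/N$ is, formally, the $U(1)\times SU(N)$ critical line of Mudry, Chamon, and Wen in a particular gauge. For all $g\ge0$ and $b^2\le N$ we determine the dynamical exponent and prove the power law of the integrated density of states. The exponent varies continuously with $b$ and has a non-Abelian freezing transition at $b=1$. In a region containing the whole unfrozen $U(1)\times SU(N)$ line, we obtain the scaling dimension of every real moment $q>0$ of the local density of states. The parabolic spectrum holds up to an explicit order $q_c$ and is linear beyond it. On the $SU(N)$ point, $q_c=\frac12+\frac{N^2}{N-1}$. The proofs use no replicas, supersymmetry, or scaling hypothesis.

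## I. INTRODUCTION

Massless Dirac fermions in a random vector potential are among the few two-dimensional disordered systems whose critical behavior is accessible beyond perturbation theory. The Abelian model was introduced for the quantum Hall plateau transition [1], and the non-Abelian one for dirty $d$-wave superconductors [2]. Mudry, Chamon, and Wen [3] treated $U(1)\times SU(N)$ disorder with Abelian variance $g_A$ and infinite non-Abelian variance $g_B$. For integer $q$ they found the scaling dimension of the $q$-th moment of the local Green function, together with the dynamical exponent:

$$
\Delta_q=q-\frac{g_A}{\pi}q^2-\frac{N-1}{N^2}(q^2+Nq),\qquad z=1+\frac{g_A}{\pi}+\frac{N^2-1}{N^2}. \tag{1.1}
$$

These exponents were computed at zero energy and carried to nonzero energy by a scaling argument.

The typical multifractal spectrum of the zero mode was later found in the Abelian [4] and non-Abelian [5] cases. The dynamical exponent was predicted to freeze at $g_A=2\pi$ [6]. The one- and two-species models, including the frozen regime, were examined numerically in Ref. [7]. We are not aware of a proof of the resulting law for the density of states, even for $N=1$.

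The range of validity of $\Delta_q$ is less settled. A Green function with broadening $\eta$ is bounded by $1/\eta$, so the parabola must terminate. For the Abelian zero mode a threshold appears in the Liouville description [8]. Its continuation to larger $q$ was obtained heuristically [9] and in zero- and infinite-dimensional models [10]. For $SU(2)$, Caux, Taniguchi, and Tsvelik argued from logarithmic fusion rules that the negative dimensions in Eq. (1.1) are absent, and they conjectured an early termination for all $N$ [11].

We address these questions for the resolvent of the Hamiltonian itself. Our starting point is the free-field representation of the $SL(N,\mathbb C)/SU(N)$ Wess-Zumino-Witten (WZW) model [12]. It was applied to this problem in Refs. [5,11], and it underlies the rigorous construction of the $N=2$ WZW model in Ref. [13]. We read this representation as an ensemble of Hamiltonians and study their spectra.

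### A. Summary of results

The ensemble, defined in Sec. II A, depends on $g\ge0$ and $b\ge0$. Put

$$
\theta=g+b^2\Big(1-\frac1N\Big),\qquad 
w(t)=\begin{cases}t,& t\le2,\\ 2\sqrt{2t}-2,& t\ge2,\end{cases} \tag{1.2}
$$

$$
z=1+w(\theta)+\frac{N-1}{2}\,w(2b^2). \tag{1.3}
$$

**Result 1.** *Let $b^2\le N$. The lowest positive level in a square of size $L$ is $L^{-z+o(1)}$ in probability. In the thermodynamic limit, the number $n(E)$ of states per unit area with energy in $[0,E]$ obeys*

$$
E^{2/z+o(1)}\le n(E)\le E^{2/z}\,|\ln E|^{c}\qquad(E\to0). \tag{1.4}
$$

Next let $\rho$ be the local density of states at the center of a square of size $L$, broadened by the level spacing $\eta=L^{-z}$.

**Result 2.** *Let $0<\theta<2$, and let either $N=1$ or $1/N\le b^2\le1$. For every real $q>0$ one has $\overline{\rho^{\,q}}=L^{-\Delta_q+o(1)}$, where*

$$
\Delta_q=\begin{cases}q\,[1-(N-1)b^2]-\theta q^2,& q\le q_c,\\[2pt] \theta q_c^2-zq,& q\ge q_c,\end{cases}
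\qquad q_c=\frac12+\frac1\theta . \tag{1.5}
$$

*Moreover, the tail of $\rho$ is log-normal: for $0<\alpha<2+\theta$,*

$$
{\rm Prob}\,(\eta\rho\ge L^{-\alpha})=L^{-(2+\theta-\alpha)^2/(4\theta)+o(1)}. \tag{1.6}
$$

For $g=g_A/\pi$ and $b^2=1/N$, the unfrozen branches of Eqs. (1.3) and (1.5) reduce to Eq. (1.1). The results go beyond earlier work in three ways.

1. The critical line becomes a surface. Besides the known freezing at $\theta=2$, the exponent $z$ has a second freezing transition at $b=1$, driven by scattering between species.
2. The termination of the non-Abelian hierarchy is located. For $g=0$ and $b^2=1/N$ it occurs at $q_c>N+\frac32$. For $N=2$ we get $q_c=9/2$, so $\Delta_3=-3/4$ and $\Delta_4=-2$ do govern moments of $\rho$, contrary to the scenario of Ref. [11].
3. The exponents are proved. This includes the Abelian predictions of Refs. [1,6] at every disorder strength.

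Results 1 and 2 are theorems about the triangular ensemble. For $N=1$ this ensemble is a lattice regularization of the Abelian model. For $N\ge2$, its identification with the $g_B=\infty$ model is a formal change of variables in a path integral, of the kind used in Ref. [3]. No proof depends on that identification.

### B. Outline

Section II defines the ensemble and expands its Green function. Results 1 and 2 are proved in Secs. III and IV, respectively. Section V discusses their scope. Three estimates used along the way are proved in the appendices.

## II. GREEN FUNCTIONS IN THE TRIANGULAR GAUGE

### A. The ensemble

Points of the plane are complex numbers, and $\langle u\rangle=1+|u|$. We tile the plane by unit cells centered on $\mathbb Z^2$, and sums over positions run over cells. An overbar is the disorder average and $\|\cdot\|_p$ is the corresponding $L^p$ norm. Constants $c$ may depend on the fixed parameters, but not on lengths or energies.

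The Hamiltonian is

$$
H=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},\qquad D=e^{\phi}\,2\bar\partial\,e^{-\phi}+\xi . \tag{2.1}
$$

Here $\phi={\rm diag}(\phi_1,\dots,\phi_N)$ is real, $\xi$ is strictly upper triangular, and both are constant on cells. The entries $\xi_{ij}(u)$, $i<j$, are independent standard complex Gaussians. Changing their variance would affect only constants. We write $\mathbb E_\xi$ for the average over $\xi$ alone.

The field $\phi$ is an independent lattice Gaussian free field, defined up to additive constants that drop out of $D$. For combinations that do not depend on these constants, covariances are computed from

$$
\overline{\phi_i(u)\phi_j(u')}=-C_{ij}\ln\langle u-u'\rangle+O(1),\qquad 
C_{ij}=\frac12\Big[g+b^2\Big(\delta_{ij}-\frac1N\Big)\Big]. \tag{2.2}
$$

Thus the diagonal of $D$ carries the transverse part of a white-noise vector potential.

For linear forms $X=\sum a_i\phi_i$ and $X'=\sum a'_i\phi_i$ we put

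$$
(X,X')=\sum_{ij} a_iC_{ij}a_j',\qquad v(X)=\tfrac12(X,X).
$$

Let $X^Q$ be the mean of $X$ over a square $Q$ of side $r$. By Eq. (2.2), the covariance of $X(u)-X^Q$ and $X'(u')-X'^Q$ on $Q$ is $(X,X')\ln(r/\langle u-u'\rangle)+O(1)$.

### B. Relation to $U(1)\times SU(N)$ randomness

This subsection is formal and ignores boundary and curvature terms.

At $g_B=\infty$, write $D=\mathcal G\,2\bar\partial\,\mathcal G^{-1}$ with $\mathcal G\in SL(N,\mathbb C)$. The field $\mathcal G^\dagger\mathcal G$ then has the WZW weight of level $2N$, or $-2N$ in the convention of Ref. [3]. Decompose $\mathcal G=\mathcal U e^\phi V$, with $\mathcal U$ unitary and $V$ upper triangular with unit diagonal. Gauging away $\mathcal U$ gives Eq. (2.1) with $\xi=-2e^\phi(\bar\partial V)V^{-1}e^{-\phi}$. The action becomes

$$
\frac{2N}{4\pi}\int d^2x\ {\rm tr}\,\big[2(\nabla\phi)^2+\xi^\dagger\xi\big].
$$

The change of variables $V\to\xi$ has the anomalous Jacobian [12]

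$$
\exp\Big[\frac1{2\pi}\sum_{i<j}\int(\nabla\phi_i-\nabla\phi_j)^2\Big]=\exp\Big[\frac N{2\pi}\int{\rm tr}\,(\nabla\phi)^2\Big].
$$

Hence $\xi$ is white noise, and $\phi$ is an independent traceless free field with action $\frac N{2\pi}\int{\rm tr}(\nabla\phi)^2$. Adding the Abelian field gives Eq. (2.2) with $b^2=1/N$ and $g=g_A/\pi$. A general $b$ corresponds to the level $N+b^{-2}$.

### C. Chain expansion

On a square $Q$, let $G_0$ be the operator with kernel $1/[2\pi(x-y)]$. It inverts $2\bar\partial$ on functions that extend holomorphically outside $Q$ and vanish at infinity. We impose this boundary condition on $e^{-\phi}\psi$. Then $H$ is self-adjoint, and its positive levels are the inverse singular values of

$$
G_Q=D^{-1}=e^\phi\sum_{m=0}^{N-1}(-G_0\tilde\xi)^mG_0\,e^{-\phi},\qquad \tilde\xi=e^{-\phi}\xi e^{\phi}. \tag{2.3}
$$

The matrix $\mathcal G=e^\phi\sum_m(-G_0\tilde\xi)^m\,\mathbf 1$ solves $D\mathcal G=0$ in $Q$. Uniqueness of the decaying solution gives

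$$
G_Q=\mathcal G\,G_0\,\mathcal G^{-1}. \tag{2.4}
$$

Let $M(Q)\ge2$ be the smallest common bound on the side of $Q$, on $|\xi_{ij}|$, and on $e^{\pm(\phi_i-\phi_i^Q)}$ in $Q$. With the choice $\phi^Q=0$, the entries of $\mathcal G^{\pm1}$ are at most $M^c$. Also, $\|G_{Q'}\|$ is at most $M^c$ times the side of $Q'$ for every square $Q'\subset Q$.

The terms of Eq. (2.3) are labelled by *chains* of species $i_0<\dots<i_m$. A chain has vertices $l=0,\dots,m+1$, which carry the forms

$$
X_0=2\phi_{i_0},\qquad X_l=2(\phi_{i_l}-\phi_{i_{l-1}})\quad(1\le l\le m),\qquad X_{m+1}=-2\phi_{i_m}.
$$

These forms sum to zero. The number $t_l=v(X_l)$ equals $\theta$ at the two ends and $2b^2$ in the interior. For $m\ge1$, the only nonzero products of distinct vertices are

$$
(X_l,X_{l+1})=-2b^2,\qquad (X_0,X_{m+1})=2\beta,\qquad \beta\equiv b^2-\theta\le b^2/N. \tag{2.5}
$$

For $m=0$ one has $(X_0,X_1)=-2\theta$. Define the weight

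$$
\mathcal W(u_0,\dots,u_{m+1})=e^{\sum_lX_l(u_l)}\prod_{l=0}^m\langle u_l-u_{l+1}\rangle^{-2}. \tag{2.6}
$$

If $Q$ is a union of cells, then

$$
\mathbb E_\xi\|G_Q\|^2\le c\sum_{\rm chains}\ \sum_{u_l\in Q}\mathcal W. \tag{2.7}
$$

To see this, bound the squared norm of each chain by the sum of the squared norms of its cell-to-cell blocks. The block of $G_0$ between cells $u,u'$ has Schatten 4-norm at most $c/\langle u-u'\rangle$. This settles $m=0$. For $m\ge1$ it bounds the Hilbert-Schmidt norm of each product of blocks, and distinct monomials in $\xi$ are orthonormal.

### D. Gaussian inequalities

We use four known facts.

**(G1)** Kahane's inequality [14]. Suppose the covariance matrices of two centered Gaussian vectors $(A_\omega)$ and $(A'_\omega)$ differ entrywise by at most $a$. For weights $c_\omega\ge0$, and for $p\ge1$ or $p<0$, the $p$-th moments of $\sum c_\omega e^{A_\omega}$ and $\sum c_\omega e^{A'_\omega}$ differ by at most a factor $e^{c(p)a}$.

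**(G2)** Let $v(X)=t$, let $Q$ have side $r$, and put $Z=\sum_{u\in Q}e^{X(u)-X^Q}$. If $t<2$, every negative moment of $Z/r^{2+t}$ is bounded uniformly in $r$. This is the negative-moment theorem for Gaussian multiplicative chaos [15], transferred to the lattice by (G1). With Markov's inequality it gives $\ln Z/\ln r\to2+t$ in probability. Since $\ln Z$ is convex in $\sqrt t$, the tangent at $t=2$ gives, for every $t$,

$$
Z\ge r^{2+w(t)-o(1)}\quad\text{in probability}.
$$

**(G3)** Let $P$ be the squared norm of a Hilbert-space valued polynomial of bounded degree in $\xi$. Then $\mathbb E_\xi P^p\le c\,(\mathbb E_\xi P)^p$ [16], and ${\rm Prob}_\xi(P\le\epsilon\,\mathbb E_\xi P)\le c\,\epsilon^{1/c}$ [17]. The constants do not depend on the number of variables.

**(G4)** Rosenthal's inequality [18]. For independent $A_i\ge0$ and $p\ge1$,

$$
\Big\|\sum A_i\Big\|_p\le c\max\Big\{\sum\overline{A_i},\ \Big(\sum\overline{A_i^p}\Big)^{1/p}\Big\}.
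$$

## III. DYNAMICAL EXPONENT AND DENSITY OF STATES

Throughout this section $b^2\le N$.

### A. The lowest level

Appendix A shows that, for a square $Q$ of cells with side $r\ge3$ and for all $E>0$,

$$
{\rm Prob}\,(\|G_Q\|>1/E)\le c\,r^2(\ln r)^cE^{2/z}. \tag{3.1}
$$

Appendix B gives a matching lower bound. Fix an integer $k$ and a square $Q'\supset Q$. There are orthonormal families $f_1,\dots,f_k$ and $f'_1,\dots,f'_k$, supported in $Q$, such that

$$
\big|\det\langle f_a|G_{Q'}|f'_{a'}\rangle\big|\ge r^{kz-o(1)}\quad\text{in probability.} \tag{3.2}
$$

The lowest positive level is $1/\|G_Q\|$. Equations (3.1) and (3.2) with $k=1$ therefore prove the first part of Result 1.

For the thermodynamic limit we use the Dirichlet counting function of $D^\dagger D$. Let $\mathcal N_Q(E)$ be the largest dimension of a space of functions, compactly supported in $Q$, on which $\|D\psi\|\le E\|\psi\|$. It is superadditive in $Q$, so

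$$
n(E)=\lim_{|Q|\to\infty}\overline{\mathcal N_Q(E)}/|Q|=\sup_Q\overline{\mathcal N_Q(E)}/|Q|.
$$

### B. Lower bound on $n(E)$

Cutting off a state at distance $r$ costs an energy $1/r$, which is much larger than $r^{-z}$ when $z>1$. We avoid this cost by cancelling multipoles first.

Fix a small $\epsilon>0$. Let $Q\subset Q'$ be squares centered at the origin, with sides $r$ and $r'\approx r^{1+\epsilon}$. With probability tending to one, $M(Q')\le r^c$ and $\|G_{Q'}\|\le r'^{\,z+\epsilon}$.

Fix a large integer $K$, put $k=NK+1$, and apply Eq. (3.2) to a matrix of size $2k$. Its singular values $\sigma_1\ge\sigma_2\ge\dots$ satisfy $\sigma_1^k\sigma_k^k\ge r^{2k(z-\epsilon)}$ and $\sigma_1\le\|G_{Q'}\|$. Hence $\sigma_k\ge r^{z-c\epsilon}$, with $c$ independent of $K$ and $\epsilon$. There is thus a $k$-dimensional space of sources $f$ in $Q$ for which $\psi=G_{Q'}f$ obeys

$$
\|\psi\|_{L^2(Q)}\ge r^{z-c\epsilon}\|f\|.
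$$

Some nonzero $f$ in this space satisfies the $NK$ linear conditions

$$
\int y^j\,\mathcal G^{-1}(y)f(y)\,d^2y=0,\qquad 0\le j<K.
$$

Expanding the Cauchy kernel in Eq. (2.4) then gives $|\psi(x)|\le M^c(cr/r')^K\|f\|$ for $|x|\ge r'/4$. For $K$ large this is smaller than $\|f\|/r'^2$.

Let $\chi$ be a smooth cutoff supported in $Q'$ and equal to one for $|x|\le r'/4$. Then $D(\chi\psi)=f+2(\bar\partial\chi)\psi$ has norm at most $2\|f\|$. Therefore

$$
n(2r^{-z+c\epsilon})\ge \frac{1}{2r'^2}
$$

for large $r$. Since $\epsilon$ is arbitrary, the lower bound in Eq. (1.4) follows.

### C. Upper bound on $n(E)$

Let $Q^*$ be the square concentric with $Q$ and three times as large. If $D\psi_0=0$ in $Q^*$, then $\psi_0=\mathcal GF$ with $F$ holomorphic. Requiring $F$ to vanish to order $K$ at the center imposes $NK$ linear conditions. Comparing concentric discs then gives

$$
\|\psi_0\|_{L^2(Q)}\le M^c\,2^{-K}\|\psi_0\|_{L^2(Q^*)}. \tag{3.3}
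$$

Tile the plane by squares whose side $r_0$ is a power of two comparable to $E^{-1/z}$. Put $\epsilon_j=1/[20(j+1)]$. Call a dyadic square of side $2^{-j}r_0$ *good* if $\|G_{Q^*}\|\le\epsilon_j/E$. Subdivide bad squares until only good ones remain.

Let $M=M(Q_0^*)$, where $Q_0$ is the initial square. Every subsquare with $j\ge c\ln M$ is good. The subdivision of $Q_0$ therefore stops, with at most $M^c$ final squares.

For a compactly supported $\psi$ and each final square, write $\psi=G_{Q^*}D\psi+\psi_0$ on $Q^*$. Impose $c\ln M$ linear conditions so that the factor in Eq. (3.3) is at most $\epsilon_j$. Then

$$
\|\psi\|_{L^2(Q)}\le\epsilon_j\big(2E^{-1}\|D\psi\|_{L^2(Q^*)}+\|\psi\|_{L^2(Q^*)}\big).
$$

At fixed $j$, the squares $Q^*$ cover a point at most nine times. If $\|D\psi\|\le E\|\psi\|$, summing the squares of these inequalities gives

$$
\|\psi\|^2\le81\sum_j\epsilon_j^2\,\|\psi\|^2\le\tfrac12\|\psi\|^2,
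$$

so $\psi=0$. The counting function is therefore at most the total number of conditions.

It remains to bound the mean number of conditions per initial square.

- Every moment of $M$ is bounded by a power of $r_0$. For a large constant $a$, the event $M>r_0^a$ thus contributes at most one. Off this event, each final square costs $c\ln r_0$ conditions.
- The number of final squares is at most one plus three times the number of bad squares.
- By Eq. (3.1), the mean number of bad squares of a given side $r\ge1$ is at most $(r_0/r)^2r^2(\ln r_0)^cE^{2/z}\le c(\ln r_0)^c$.
- A unit square is bad only if its own $M(Q^*)$ exceeds a fixed positive power of $1/E$. It then has at most $M(Q^*)^c$ descendants. All moments of this $M(Q^*)$ are finite and independent of $E$, so the $r_0^2$ unit squares contribute $o(1)$.

Hence $n(E)\le r_0^{-2}(\ln r_0)^c$. This completes the proof of Result 1.

## IV. MOMENTS OF THE LOCAL GREEN FUNCTION

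We now assume the hypotheses of Result 2. For $N=1$ the coupling $b$ drops out of the model, and we set $b=0$. In all cases

$$
2z=2+2\theta+2b^2(N-1).
$$

Let $L$ be a power of two. The sample consists of the cells with $|{\rm Re}\,u|,|{\rm Im}\,u|\le2L$, and $G$ is its Green function (2.3). With $\eta=L^{-z}$, the local density of states is

$$
\rho=\frac1{\pi\eta}\sum_f\mu_f,\qquad \mu_f=\eta^2\langle f|(H^2+\eta^2)^{-1}|f\rangle\le1. \tag{4.1}
$$

The sum runs over the $2N$ basis spinors multiplied by the indicator of the cell $0$.

Put $\zeta(q)=(2+\theta)q-\theta q^2$. This function has its maximum $\theta q_c^2$ at $q_c>1$. Equation (1.5) is equivalent to

$$
\overline{(\eta\rho)^q}=L^{-\zeta(\min(q,q_c))+o(1)}. \tag{4.2}
$$

The operator $-D^T$, with the order of the species reversed, has the same law as $D$. It therefore suffices to treat the block $D^\dagger D$ of $H^2$.

### A. Power counting for real moments

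For dyadic $s\le L$, let $B_s$ be the square of cells with $s\le{\rm Re}\,u<2s$ and $0\le{\rm Im}\,u<s$. Write $X^{(s)}$ for the mean of $X$ over $B_s$.

The *type* of a configuration of a chain is the list $(s_l)$, where $s_l$ is the largest dyadic number not exceeding $\min(L,\langle u_l\rangle)$. There are at most $(\ln L)^c$ types.

A set $S$ of vertices splits into *runs*, that is, maximal sets of consecutive vertices. Let $R(S)$ be the number of runs, and $I(S)$ the number of runs containing neither end of the chain. The form $X_S=\sum_{l\in S}X_l$ telescopes on each run. It vanishes if $S$ is the whole chain. Otherwise

$$
v(X_S)=2b^2I(S)+\begin{cases}0&\text{if $S$ contains no end,}\\ \theta&\text{if $S$ contains one end,}\\ 2b^2&\text{if $S$ contains both ends.}\end{cases} \tag{4.3}
$$

Define

$$
d(S)=2z-2-\sum_{l\notin S}t_l+2R(S)\ \ge\ \sum_{l\in S}t_l+2R(S). \tag{4.4}
$$

Let $U$ be a linear combination, with bounded coefficients, of a bounded number of the variables $\phi_i(0)$ and $\phi_i^{(s)}$. Assume that $U$ is invariant under constant shifts of $\phi$. Let $U_s$ be the linear form obtained by adding the coefficients of $\phi(0)$ and of all $\phi^{(s')}$ with $s'<s$.

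Appendix C shows that, for real $p\ge1$ with $pb^2\le1$ and $p\theta\le2$,

$$
\ln\Big\|e^U\sum_{\text{one type}}\mathcal W\Big\|_p\le\int_1^L\frac{ds}s\Big[2z-d(S)+p\,v(U_s+X_S)\Big]+o(\ln L). \tag{4.5}
$$

Here $S=\{l:s_l<s\}$ depends on the scale $s$, and the error is uniform in the type.

### B. Upper bound

Since $\mu_f\le1$, it suffices to prove $\overline{\mu_f^q}\le L^{-\zeta(q)+o(1)}$ for $q\le q_c$. Let $f$ belong to species $i$, so that all chains below have $X_0=2\phi_i$. We choose

$$
p=\max\{1,\min(q,b^{-2})\}. \tag{4.6}
$$

This satisfies $pb^2\le1$, $p\theta\le2$, and $p\le q+1$.

**Screening the source.** For any function $f_r$ and any $\psi$ in the domain of $D$,

$$
\langle f|\psi\rangle=\langle G^\dagger(f-f_r)|D\psi\rangle+\langle f_r|\psi\rangle .
$$

The variational formula $\mu_f=\eta^2\sup_\psi|\langle f|\psi\rangle|^2/(\|D\psi\|^2+\eta^2\|\psi\|^2)$ and the Cauchy-Schwarz inequality give

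$$
\mu_f\le x_r+\|f_r\|^2,\qquad x_r=\eta^2\|G^\dagger(f-f_r)\|^2. \tag{4.7}
$$

For dyadic $r\le L$, take $f_r=e^{\phi_i(0)}Z_r^{-1}e^{\phi_i}1_{B_r}$ in species $i$, where $Z_r=\sum_{B_r}e^{X_0}$. Then $\|f_r\|^2=e^{X_0(0)}/Z_r$. Introduce

$$
Y_r=r^{-2-\theta}e^{X_0(0)-X_0^{(r)}},\qquad \overline{Y_r^q}\le c\,r^{-\zeta(q)}.
$$

Fix $\epsilon>0$. Let $\Omega$ be the event that $Y_1\ge L^{-\epsilon}$ and that, at every dyadic scale,

$$
Z_r\ge L^{-\epsilon}r^{2+\theta}e^{X_0^{(r)}},\qquad Y_{r/2}\le L^\epsilon Y_r .
$$

By (G2) and Gaussian tails, its complement has probability smaller than any power of $1/L$, and may be discarded. On $\Omega$ we have $\|f_r\|^2\le L^\epsilon Y_r$.

If $x_r\le Y_r$ at every scale, then $\mu_f\le2L^\epsilon Y_L$. Otherwise let $r$ be the smallest scale with $x_r>Y_r$. Applying Eq. (4.7) at the smaller scales, or $\mu_f\le1$ if $r=1$, gives $\mu_f\le2L^{2\epsilon}\underline Y_r$, where $\underline Y_r=\min_{s\le r}Y_s$. In either case

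$$
\mu_f^q\le cL^{c\epsilon}\Big[Y_L^q+\sum_r\underline Y_r^{\,q}\,(x_r/Y_r)^p\Big]. \tag{4.8}
$$

The first term has the required average. In the others, (G3) lets us replace $x_r$ by $\mathbb E_\xi x_r$ when averaging.

The screened source satisfies $e^{\phi_i}(f-f_r)=e^{\phi_i(0)}(1_0-\nu)$, where $\nu=e^{X_0}1_{B_r}/Z_r$ is a probability density. The function $1_0-\nu$ has zero integral, so its Cauchy transform $T$ decays like $r/|u|^2$. With Jensen's inequality,

$$
|T(u)|^2\le c\min\Big(1,\frac{r^2}{\langle u\rangle^2}\Big)\Big[\langle u\rangle^{-2}+\sum_{u_0}\nu(u_0)\langle u_0-u\rangle^{-2}\Big].
$$

The argument for Eq. (2.7) then gives, on $\Omega$,

$$
\frac{\mathbb E_\xi x_r}{Y_r}\le cL^\epsilon\eta^2\sum_{\rm chains}\Big(Y_r^{-1}\sum_{u_0=0}+\sum_{u_0\in B_r}\Big)\sum_{u_1,\dots,u_{m+1}}\min\Big(1,\frac{r^2}{\langle u_1\rangle^2}\Big)\mathcal W. \tag{4.9}
$$

We split this sum into types, at the cost of a power of $\ln L$. Except in one case treated below, we use $\underline Y_r\le Y_r$ and apply Eq. (4.5). The random parts of $Y_r^{q/p}$ and $Y_r^{-1}$ make up $U$. The factor $\eta^2$ cancels the term $2z$. The logarithm of each average in Eq. (4.8) is then bounded by an integral over $ds/s$, whose integrand we now estimate.

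**Scales $s>r$.** Here $U_s=0$ and, apart from a bounded range of $\ln s$, $0\in S$. The minimum in Eq. (4.9) contributes when $1\notin S$. The integrand is therefore

$$
-p\,\big[d(S)+2\cdot1_{\{1\notin S\}}-p\,v(X_S)\big].
$$

We claim that the bracket is at least $2+\theta-p\theta+2b^2$.

If $S$ is the whole chain, the bracket is $2z$, which suffices. Otherwise vertex 1 supplies an extra $2b^2$ or more. It does so through $t_1$ if $1\in S$, and through the explicit term if $1\notin S$. By Eqs. (4.3) and (4.4), each interior run contributes at least $2+2b^2-2pb^2\ge0$. The end runs contribute at least $2+\theta-p\theta$ if there is one, and at least $4+2\theta-2pb^2\ge2+2\theta$ if there are two. This proves the claim.

The integrand is thus at most $-\zeta(p)-2pb^2$. We next check that

$$
\zeta(p)+2pb^2\ge\zeta(q). \tag{4.10}
$$

If $q\le b^{-2}$, this follows from $q\le p\le q_c$. Otherwise $p=b^{-2}<q_c$, and

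$$
\zeta(q)-\zeta(p)\le\theta(q_c-p)^2=\big[\theta^{-1/2}-(p-\tfrac12)\theta^{1/2}\big]^2 .
$$

The bracket is positive and decreases with $\theta$, so the worst case is $g=0$. With $a=(N-1)b^2\in[\frac12,N-1]$, the right-hand side is then $(a^{-1}+1+a/4)/N\le13/8$. This is less than $2=2pb^2$. The integrand is therefore at most $-\zeta(q)$.

**Scales $s<r$.** Put $S'=S\setminus\{0\}$, and let $R'$ be the number of runs of $S'$ that do not contain vertex 1. For both sums in Eq. (4.9), $U_s+X_S=(q/p)X_0+X_{S'}$. In the first sum, vertex 0 and its run contribute $2+\theta$ to $d(S)$, which cancels the factor $r^{2+\theta}$ in $Y_r^{-1}$. In both sums the integrand is at most $-\zeta(q)+p\,e_q(S')$, where

$$
e_q(S')=q\,(X_0,X_{S'})+p\,v(X_{S'})-\sum_{l\in S'}t_l-2R'. \tag{4.11}
$$

This quantity is additive over the runs of $S'$:

| The run contains | Its contribution is at most |
|---|---|
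| $1$ but not $m+1$ | $2b^2(p-1-q)$ |
| both $1$ and $m+1$ | $\theta(p-1-2q)-2b^2m$ |
| neither | $2b^2(p-1)-2$ |
| $m+1$ but not $1$ | $2\beta q+\theta(p-1)-2$ |

The first three entries are nonpositive. So is the fourth if $\beta\le0$. If $\beta>0$ and $N\ge3$, then $\beta\le\theta/2$ and $p\theta\le pb^2\le1$. Since $2\beta q\le2\beta q_c\le1+\beta$, the fourth entry is again nonpositive. In all these cases the integrand is at most $-\zeta(q)$.

**The remaining case.** It remains to treat $N=2$, $m=1$, and $s_2<r$, with a positive fourth entry. Now

$$
0<\beta\le b^2/2\le\theta<b^2,\qquad p\le b^{-2}\le2 .
$$

Positivity of the entry gives $b^2q\ge2\beta q>1+b^2$, and hence $q>1+p$.

Put $\lambda=p\beta/\theta\le p$ and $q'=q-\lambda>1$. For this type we use the bound $\underline Y_r^{\,q}\le Y_{s_2}^\lambda Y_r^{q'}$. Below the scale $s_2$ nothing changes, and the fourth entry does not occur. For $s_2<s<r$ the integrand becomes $-\zeta(q')+p\,e_{q'}(S')$, with $S'=\{2\}$ or $\{1,2\}$. Direct substitution gives

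$$
\zeta(q)-\zeta(q')+p\,e_{q'}(\{2\})=(p-\lambda)(pb^2-2-\theta)\le0,
$$

$$
e_{q'}(\{1,2\})-e_{q'}(\{2\})=2-2b^2(q'+1)\le0 .
$$

The integrand is therefore at most $-\zeta(q)$ at every scale and in every case. Equation (4.8) gives $\overline{\mu_f^q}\le L^{-\zeta(q)+c\epsilon+o(1)}$, and $\epsilon$ is arbitrary.

### C. Lower bound

Take $f$ in species 1. The identity $(D^\dagger D+\eta^2)^{-1}=G(1+\eta^2G^\dagger G)^{-1}G^\dagger$ gives

$$
\mu_f\ge\frac{\eta^2\|G^\dagger f\|^2}{1+\eta^2\|G\|^2}. \tag{4.12}
$$

Let $W=2\phi_1(0)-2\phi_1^{(L)}$, and tilt the disorder measure by $e^{\bar qW}$ with $0<\bar q\le q_c$. The tilt shifts each $X(u)-X^{(L)}$ by

$$
\bar q\,(2\phi_1,X)\ln(L/\langle u\rangle)+O(1).
$$

In particular, $W=(2\theta\bar q+o(1))\ln L$ in tilted probability.

The shift is bounded at distances of order $L$ from the origin. The last remark of Appendix B therefore gives, in tilted probability,

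$$
\|G^\dagger f\|^2\ge e^{W}L^{2z-2-\theta-o(1)}. \tag{4.13}
$$

We now show that $\|G\|\le L^{z+o(1)}$ in tilted probability. The shift multiplies the weight of a type by at most

$$
c\exp\int_1^L\frac{ds}s\,\bar q\,(2\phi_1,X_S).
$$

An interior run has form $2(\phi_j-\phi_k)$ with $j>k$, so its product with $2\phi_1$ is nonpositive. A run containing one end contributes at most $2\theta\bar q\le2+\theta$. Hence $\bar q(2\phi_1,X_S)\le d(S)$.

With probability tending to one, the unshifted field obeys $|\phi^{(s)}-\phi^{(L)}|\le\epsilon\ln L$ at all dyadic scales. On this event we may insert $e^U$, with $U=-\sum_lX_l^{(s_l)}$, at a cost $L^{c\epsilon}$. This choice makes $U_s+X_S=0$. Equations (2.7) and (4.5) with $p=1$ bound the mean of $\|G\|^2$ on the event by $L^{2z+c\epsilon+o(1)}$. Markov's inequality gives the claim.

By Eqs. (4.12) and (4.13), we have $\mu_f\ge L^{2\theta\bar q-2-\theta-o(1)}$ with tilted probability tending to one. On this event we may also assume $W=(2\theta\bar q+o(1))\ln L$. Undoing the tilt gives

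$$
{\rm Prob}\,\big(\mu_f\ge L^{2\theta\bar q-2-\theta-o(1)}\big)\ge L^{-\theta\bar q^2-o(1)}. \tag{4.14}
$$

The choice $\bar q=\min(q,q_c)$ yields the lower bound in Eq. (4.2).

Finally, put $q=(2+\theta-\alpha)/(2\theta)$. Markov's inequality with Eq. (4.2) gives the upper bound in Eq. (1.6). Equation (4.14), with $\bar q$ decreasing to $q$, gives the lower bound. This completes the proof of Result 2.

## V. DISCUSSION

Equation (1.3) has a simple reading. A low-energy state is built from a chain that passes through all $N$ species. Each vertex of the chain contributes the partition function of a particle in a logarithmically correlated potential. The two end vertices freeze at $\theta=2$, which is the transition of Ref. [6]. The $N-1$ scattering vertices freeze separately, at $b=1$.

For $g=0$ and $N\ge2$, the exponent $z$ passes through 2 at $b^2=N/(N^2-1)$. Beyond that value $n(E)/E$ diverges without any Abelian disorder. This does not happen at the $SU(N)$ point.

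The order $q=b^{-2}$, which equals $N$ on the line of Ref. [3], does play a role. It is the highest order at which the power counting (4.5) controls the scattering vertices. It is not a termination point for $\rho$, because the broadening allows an anomalously strong scatterer to be screened, as in Eq. (4.7). The spectrum terminates only when $\eta\rho$ saturates its bound, which is the mechanism proposed in Refs. [9,10]. We make no claim about the zero-energy four-point functions of Ref. [11].

Several questions remain open. We have not proved that the model with finite $g_B$ flows to the triangular ensemble with $b^2=1/N$. Nor have we studied the stability of other values of $b$ against lower-triangular disorder. Result 2 is a finite-size scaling statement. Its infinite-volume version, and its extension to the frozen phases, are not established here.

## APPENDIX A: TAIL OF THE NORM OF THE GREEN FUNCTION

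Equation (3.1) follows from

$$
{\rm Prob}\,(\|G_Q\|^2>\tau r^{2z})\le c(\ln r)^c\,\tau^{-1/z},\qquad\tau\ge1. \tag{A1}
$$

**PROOF:** We use the truncated first moment familiar from random energy models. Normalize $\phi^Q=0$. For each vertex put

$$
\gamma_l=\sqrt{2t_l},\qquad\lambda_l=\min(1,2/\gamma_l),\qquad\kappa_l=\max(\gamma_l-2,0).
$$

Then $\lambda_l^2t_l+2\kappa_l=w(t_l)$ and $\sum_l\kappa_l\le\sum_lw(t_l)\le2z-2$.

For every vertex form with $\gamma_l>2$, impose

$$
\max_QX_l\le2\gamma_l\ln r+\frac{\gamma_l}{2z}\ln\tau .
$$

Since $\overline{e^{2X_l(u)/\gamma_l}}\le cr^2$, a union bound shows that this fails with probability at most $c\tau^{-1/z}$. When it holds,

$$
e^{X_l}\le e^{\lambda_lX_l}\,r^{2\kappa_l}\tau^{\kappa_l/2z}.
$$

The mean of $\sum\mathcal W$ on this event is therefore at most $c\,r^{2z-2}\tau^{1-1/z}\Sigma$, where

$$
\Sigma=\sum_{u_l\in Q}\ \prod_l\langle u_l-u_{l+1}\rangle^{-2}\prod_{l<l'}\Big(\frac r{\langle u_l-u_{l'}\rangle}\Big)^{\lambda_l\lambda_{l'}(X_l,X_{l'})}.
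$$

By Eq. (2.7) and Markov's inequality, it suffices to show $\Sigma\le cr^2(\ln r)^c$.

If $m=0$ or $\beta\le0$, the second product is bounded and each link sums to $c\ln r$. This gives the claim.

Otherwise $N\ge2$, and the only positive exponent is the one between the ends,

$$
\sigma=2\beta\lambda_0^2\le\min(2,\,b^2\lambda_0^2).
$$

Here we used $\beta\le b^2/N\le1$. Since $\theta\ge b^2/2$, we have $\lambda_0\le2\lambda_1$, and so $\sigma\le4b^2\lambda_0\lambda_1$.

Restrict the sum to configurations in which a given link is the longest and has length of order $s$. The first and last adjacent pairs then supply a factor $c(s/r)^{4b^2\lambda_0\lambda_1}$, and the longest link supplies $cs^{-2}$. The other links, together with the pair of ends, form a tree. Summing over $u_0-u_{m+1}$, which is at most $cs$ in modulus, gives at most $cs^2(r/s)^\sigma\ln r$. Each remaining link gives $c\ln r$, and the overall position gives $r^2$.

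The net power of $s/r$ is nonnegative. Summing over dyadic $s$ and over the choice of the longest link concludes the proof.

## APPENDIX B: MINORS OF THE GREEN FUNCTION

We prove Eq. (3.2).

**PROOF:** Consider the chain $1<2<\dots<N$, with vertices $l=0,\dots,N$. Choose $(N+1)k$ distinct points inside the unit square and rescale them to $Q$. Surround them by disjoint squares of cells $Q_{la}$, $1\le a\le k$, of side about $\kappa r$.

A Cauchy determinant of distinct points does not vanish. For small fixed $\kappa$ and all $u_{la}\in Q_{la}$, the product

$$
\Pi=\prod_{l=0}^{N-1}\det\Big[\frac1{u_{la}-u_{l+1,a'}}\Big]_{a,a'}
$$

therefore has modulus at least $r^{-kN}/c$, and its phase varies by less than $\pi/2$.

Put $Z_{la}=\sum_{Q_{la}}e^{X_l}$, and choose

$$
f_a=Z_{0a}^{-1/2}e^{\phi_1}1_{Q_{0a}}\ \ \text{in species }1,\qquad f_a'=Z_{Na}^{-1/2}e^{-\phi_N}1_{Q_{Na}}\ \ \text{in species }N.
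$$

The determinant in Eq. (3.2) is a holomorphic polynomial in $\xi$ of degree at most $k(N-1)$. Its distinct monomials are orthogonal under $\mathbb E_\xi$.

Pick one cell $u_{la}$ in each $Q_{la}$ with $1\le l\le N-1$, and consider the monomial $\prod\xi_{l,l+1}(u_{la})$. Only the full chain contributes to it. By the Cauchy-Binet formula, its coefficient is $\pm(2\pi)^{-kN}$ times the integral of $\Pi$ against a positive measure of total mass

$$
\prod_a(Z_{0a}Z_{Na})^{1/2}\prod_{l=1}^{N-1}\prod_ae^{X_l(u_{la})/2}.
$$

Summing the squared coefficients over the choice of cells gives

$$
\mathbb E_\xi|\det|^2\ge c^{-1}r^{-2kN}\prod_{l=0}^N\prod_{a=1}^kZ_{la}. \tag{B1}
$$

The means $X_l^{Q_{la}}$ differ from $X_l^Q$ by Gaussians of bounded variance, and $\sum_lX_l^Q=0$. By (G2), the right-hand side is at least

$$
r^{k[2+\sum_lw(t_l)]-o(1)}=r^{2kz-o(1)}
$$

in probability. The second part of (G3) removes the average over $\xi$. This concludes the proof.

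For $k=1$, the same argument allows $Q_{01}$ to be the single cell $0$, with the other squares at distance of order $r$ from it. Then $Z_{01}=e^{X_0(0)}$. A bounded shift of $\phi$ on the other squares changes Eq. (B1) only by a constant factor. This gives Eq. (4.13).

## APPENDIX C: POWER COUNTING ON A TREE

We prove Eq. (4.5). The randomly translated grids are borrowed from Ref. [19], and the random coloring from Ref. [20].

**PROOF:** Fix an integer $J$ and put $\ell=\lceil L^{1/J}\rceil$. Below, $O(\ln\ell)$ denotes an error whose constant is independent of $J$ once $L$ is large.

**Reduction to a tree.** Take nested grids of mesh $\ell^j$, $0\le j\le J+1$, translated by a common uniformly random lattice vector. Call a cell *regular* if, for each $j\ge1$, its distance from the grid lines of mesh $\ell^j$ exceeds $\kappa\ell^j$. For small $\kappa=\kappa(J,N)$, any $N+2$ given cells are all regular with probability at least $1/2$.

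The sum in Eq. (4.5) is thus at most twice the translation average of the sum over configurations in which the origin and all vertices are regular. By Minkowski's inequality we may fix the translation. The sample then lies in one square of the largest mesh, and the subsquares form a tree with branching number $\ell^2$. If the smallest common square of two regular cells has mesh $\ell^j$, then

$$
\ln\langle u-u'\rangle=j\ln\ell+O(\ln\ell). \tag{C1}
$$

Attach to each square of level $j\le J$ an independent Gaussian vector of covariance $C\ln\ell$. Replace $\phi(u)$ by the sum of these vectors over the squares containing $u$. Replace $\phi^{(s)}$ by their sum over the squares of mesh at least $s$ that contain the origin.

In Eq. (2.2), averaging over $B_s$ replaces the distance from $u$ by $\max(s,\langle u\rangle)$, and the distance between $B_s$ and $B_{s'}$ by $\max(s,s')$. Together with Eq. (C1), this shows that the replacement changes all covariances of the exponents by $O(\ln\ell)$. By (G1), the logarithm of the norm changes by $O(\ln\ell)$.

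To the same accuracy, each link may be replaced by one factor $\ell^{-2}$ for every level at which its ends lie in different squares.

**Recursion.** At each level, the squares partition the vertices and the origin into blocks. Fix all these partitions; their number depends only on $J$ and $N$. Except at a bounded number of levels, the vertices in the block of the origin at mesh $s$ are exactly $S=\{l:s_l<s\}$. We now drop all other restrictions on the positions.

Suppose a block splits into sub-blocks that occupy distinct children of its square, and that $k$ of them do not contain the origin. Color the children not containing the origin independently with $k$ colors. A given placement puts the $a$-th sub-block in a child of color $a$, for every $a$, with probability $k^{-k}$. The sum over placements is therefore at most $k^k$ times a color average of a product of factors, one for each sub-block. These factors depend on disjoint subtrees, so they are independent.

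For a sub-block $S_1$ without the origin, the factor is a sum of at most $\ell^2$ independent terms. By (G4), one level multiplies its $p$-norm by at most $c\,\ell^{\chi(S_1)}$, where

$$
\chi(S_1)=\max\{2+v(X_{S_1}),\ 2/p+p\,v(X_{S_1})\}.
$$

The block of the origin has no positional freedom, and one level multiplies its norm by $\ell^{\,p\,v(U_s+X_S)}$.

**Bound on the free blocks.** If $pv\le2k$ for some $k\ge1$, then

$$
\frac2p+pv\le v+\frac2p+2k\Big(1-\frac1p\Big)\le v+2k,
$$

so $\chi\le v+2k$.

Suppose $S_1$ contains at most one end, or is the whole chain. By Eq. (4.3) and the hypotheses on $p$, we may take $k=R(S_1)$, and $v\le\sum_{l\in S_1}t_l$.

Suppose instead that $S_1$ contains both ends in different runs. Then we may take $k=R(S_1)-1$, and $v\le\sum_{l\in S_1}t_l+2b^2$ with $b\le1$.

In both cases

$$
\chi(S_1)\le2R(S_1)+\sum_{l\in S_1}t_l. \tag{C2}
$$

The number of links cut at a given level is the total number of runs of all blocks, minus one. By Eq. (C2), the exponent of $\ell$ at that level is at most

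$$
2+\sum_{l\notin S}t_l-2R(S)+p\,v(U_s+X_S),
$$

which is the integrand of Eq. (4.5). The accumulated error is $O(\ln L/J)$ plus a constant depending on $J$. Letting $L\to\infty$ and then $J\to\infty$ concludes the proof.

## References

[1] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar, and G. Grinstein, Phys. Rev. B **50**, 7526 (1994).

[2] A. A. Nersesyan, A. M. Tsvelik, and F. Wenger, Phys. Rev. Lett. **72**, 2628 (1994).

[3] C. Mudry, C. Chamon, and X.-G. Wen, Nucl. Phys. B **466**, 383 (1996), arXiv:cond-mat/9509054. See also D. Bernard, arXiv:hep-th/9509137.

[4] C. Chamon, C. Mudry, and X.-G. Wen, Phys. Rev. Lett. **77**, 4194 (1996); H. E. Castillo, C. Chamon, E. Fradkin, P. M. Goldbart, and C. Mudry, Phys. Rev. B **56**, 10668 (1997).

[5] J.-S. Caux, arXiv:cond-mat/9804133.

[6] B. Horovitz and P. Le Doussal, Phys. Rev. B **65**, 125323 (2002); O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **65**, 064206 (2002); C. Mudry, S. Ryu, and A. Furusaki, Phys. Rev. B **67**, 064202 (2003).

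[7] Y.-Z. Chou and M. S. Foster, Phys. Rev. B **89**, 165136 (2014), arXiv:1402.6797.

[8] I. I. Kogan, C. Mudry, and A. M. Tsvelik, Phys. Rev. Lett. **77**, 707 (1996).

[9] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[10] Y. V. Fyodorov, arXiv:0903.2502.

[11] J.-S. Caux, N. Taniguchi, and A. M. Tsvelik, Phys. Rev. Lett. **80**, 1276 (1998); arXiv:cond-mat/9801055.

[12] K. Gawędzki and A. Kupiainen, Nucl. Phys. B **320**, 625 (1989); A. Gerasimov, A. Morozov, M. Olshanetsky, A. Marshakov, and S. Shatashvili, Int. J. Mod. Phys. A **5**, 2495 (1990).

[13] C. Guillarmou, A. Kupiainen, and R. Rhodes, arXiv:2502.16341.

[14] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

[15] R. Robert and V. Vargas, Ann. Probab. **38**, 605 (2010); R. Rhodes and V. Vargas, Probab. Surveys **11**, 315 (2014).

[16] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

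[17] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[18] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970).

[19] F. Nazarov, S. Treil, and A. Volberg, Acta Math. **190**, 151 (2003).

[20] N. Alon, R. Yuster, and U. Zwick, J. ACM **42**, 844 (1995).
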